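\documentclass[aps,pre,reprint,10pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\fa}{\mathfrak a}
\newcommand{\nn}{\nonumber}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\spr}{spr}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{Products of Isotropic Random Matrices at Arbitrary Dyson Index:\\ Positivity for Separated Spectra and a Jump Process for the Singular Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The singular values of a product of isotropic real, complex or quaternion random matrices can be continued to every Dyson index $\beta>0$ by means of Heckman--Opdam functions. It is an open conjecture that the result is a probability distribution. We prove this for every $\beta>0$ and every matrix size whenever the logarithmic singular values of one factor have a range that does not exceed the smallest gap between those of the other. The distribution is constructed as the law of the endpoint of an explicit Markov jump process. The theorem holds for all root systems and all nonnegative multiplicities, and it has counterparts for sums of Hermitian matrices and products of unitary matrices. As an application we consider products of identically distributed factors with a logarithmic moment. Started from large gaps, such a product remains separated forever with probability close to one, and its logarithmic singular values then coincide with a random walk whose Lyapunov spectrum is simple. For spectra that are not separated the conjecture remains open.
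\end{abstract}

\maketitle

\section{Introduction}

Products of random matrices describe transport through disordered media, the stability of dynamical systems and communication through layers of scatterers, see Ref.~\cite{AI} for a review. Much of the exact theory concerns isotropic factors, whose laws do not change under multiplication by unitary matrices from either side. Ipsen and Kieburg~\cite{IK} treated real, complex and quaternion isotropic factors together and proved that their order has no influence on the law of the product. In their formulas the field enters essentially through one number, the Dyson index $\beta=1,2,4$.

For a single matrix it has been very fruitful to let $\beta$ be any positive number. For products this is more delicate, because there are no matrices left to multiply. Gorin and Marcus~\cite{GM} defined the product of two spectra at general $\beta$ by multiplying Heckman--Opdam functions. This gives a distribution of total mass one, and they conjectured that it is nonnegative. R\"osler and Voit~\cite{RV} had made the same conjecture for all root systems. In type $A$ it would follow from Stanley's conjecture on Jack polynomials~\cite{Stanley}.

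Positivity is known for the multiplicities of symmetric spaces, in rank one~\cite{FK}, and for certain continuous families of type $BC$~\cite{Roesler10,Voit}. At general $\beta$ it is known for special random factors, such as those of Jacobi type~\cite{Ahn,AS}. In the flat setting it is known for radial test functions~\cite{Roesler03} and for multiplicity one~\cite{BBO}. Statements under additional conditions on the root system and the multiplicity appear in Ref.~\cite{Trimeche}; we do not use them. Recently McSwiggen and Sahi~\cite{MS} proved for all root systems that Opdam's function, and hence the Heckman--Opdam function, is the Laplace transform of a positive measure; see also Ref.~\cite{Kostant}. For the symmetric function this is the limit of the product problem in which one factor has infinite gaps.

Here we treat finite gaps. We prove the conjecture for all root systems and all nonnegative multiplicities on an explicit region of pairs of spectra, which does not depend on the multiplicities. We are not aware of an earlier result of this generality. We do not prove the full conjecture.

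Our method has several precursors. The differential equations along a ray were used by de Jeu, Opdam and Schapira~\cite{deJeu,Opdam,Schapira} to estimate a single kernel, and Jiang, Jing, Liu and Wang~\cite{JJLW} read them as a Feynman--Kac formula for the Dunkl kernel. Our paths resemble the Hecke paths of the $p$-adic theory~\cite{KM}, and in rank one they are of telegraph type~\cite{Kac,GO}. The new ingredient is a transport equation which moves one spectrum into the other.

In Sec.~\ref{sec:mot} we formulate the problem for matrices and explain why separated spectra are the relevant ones for long products. Section~\ref{sec:main} contains the positivity theorem, together with a weak commutation relation at general $\beta$ and a consequence for arbitrary pairs of spectra. In Sec.~\ref{sec:lyap} we turn to long products and their Lyapunov exponents. We conclude in Sec.~\ref{sec:concl}. The construction of the jump processes is given in the appendix.

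\section[Motivation]{Motivation:\\ A long product at arbitrary Dyson index}\label{sec:mot}

Let $X$ be an invertible $N\times N$ matrix with real ($\beta=1$), complex ($\beta=2$) or quaternion ($\beta=4$) entries. By its spectrum we mean the vector $x=(x_1\geq\dots\geq x_N)$ of logarithms of the eigenvalues of $X^\dagger X$. We put
\begin{equation}
\theta=\frac\beta2,\qquad \rho_i=\frac\theta2(N+1-2i).
\end{equation}
The spherical functions are the Haar averages
\begin{equation}\label{HC}
F_{\mu+\rho}(x)=\int dU\prod_{j=1}^N\Delta_j\big(Ue^{x}U^\dagger\big)^{\mu_j-\mu_{j+1}},
\end{equation}
where $\Delta_j$ is the leading principal minor of order $j$ (the Moore determinant for $\beta=4$) and $\mu_{N+1}=0$. If two independent isotropic matrices have spectra $a$ and $b$, then the law $\sigma_{a,b}$ of the spectrum of their product is determined by
\begin{equation}\label{prod}
F_\lambda(a)F_\lambda(b)=\int F_\lambda(c)\,\sigma_{a,b}(dc),\qquad\lambda\in\mathbb C^N.
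\end{equation}
The functions $F_\lambda$ exist for every $\beta>0$. When $\mu$ is a partition, $F_{\mu+\rho}$ is a Jack polynomial in $e^{x_1},\dots,e^{x_N}$, normalized to one at $x=0$. Equation~\eqref{prod} therefore defines $\sigma_{a,b}$ for every $\beta$, though at first only as a distribution~\cite{GM}.

For $y\in\mathbb R^N$ we write
\begin{equation}
\gap(y)=\min_{i<N}(y_i-y_{i+1}),\quad \spr(y)=\max_{i,j}(y_i-y_j).
\end{equation}
In a long product, $a$ is the spectrum of the first $M$ factors and $b$ is that of the next one. The gaps of $a$ grow linearly in $M$, at rates given by the differences of the Lyapunov exponents~\cite{Newman}, whereas $b$ does not grow. Hence for $\beta=1,2,4$ all but finitely many multiplications satisfy
\begin{equation}\label{sepA}
\gap(a)\geq\spr(b).
\end{equation}
We will show that under this condition $\sigma_{a,b}$ is a probability measure for every $\beta>0$.

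\section{Positivity of the product of two factors}\label{sec:main}

The argument is no harder for a general root system, so we work in that setting. Let $R$ be a crystallographic root system, not necessarily reduced, in a Euclidean space $\fa$. We write $\alpha(x)=\langle\alpha,x\rangle$, and denote the reflections by $s_\alpha$, the Weyl group by $W$, the positive roots by $\alpha>0$ and the open positive chamber by $C$. The longest element of $W$ is $w_0$. Let $k_\alpha\geq0$ be a $W$-invariant multiplicity and $\rho=\frac12\sum_{\alpha>0}k_\alpha\alpha$. The matrix case is
\begin{equation}\label{typeA}
\fa=\mathbb R^N,\quad R=\{e_i-e_j: i\neq j\},\quad k_\alpha=\theta.
\end{equation}

We use two results of Opdam~\cite{Opdam}, in the conventions of Ref.~\cite{Schapira}. First, for every $\lambda\in\fa_{\mathbb C}$ there is a unique analytic function $G_\lambda$ on $\fa$ with $G_\lambda(0)=1$ such that, for all $\xi\in\fa$ and all $x$ off the reflecting hyperplanes,
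\begin{multline}\label{cher}
\partial_\xi G_\lambda(x)=\langle\lambda+\rho,\xi\rangle G_\lambda(x)\\
-\sum_{\alpha>0}\frac{k_\alpha\alpha(\xi)}{1-e^{-\alpha(x)}}\big[G_\lambda(x)-G_\lambda(s_\alpha x)\big].
\end{multline}
The Heckman--Opdam function is
\begin{equation}\label{defF}
F_\lambda(x)=\frac1{|W|}\sum_{w\in W}G_\lambda(wx),
\end{equation}
and $F_{w\lambda}=F_\lambda$ for $w\in W$. The isometry $-w_0$ preserves the positive roots and $k$, so uniqueness also gives $F_{-\lambda}(-x)=F_\lambda(x)$.

Second, let $\delta(x)=\prod_{\alpha>0}|2\sinh(\alpha(x)/2)|^{2k_\alpha}$. For a smooth, $W$-invariant and compactly supported test function $f$ one has
\begin{align}
\widehat f(\lambda)&=\int_\fa f(x)F_\lambda(-x)\delta(x)\,dx,\nn\\
f(x)&=\int_{i\fa}\widehat f(\lambda)F_\lambda(x)\,\nu(d\lambda).\label{inv}
\end{align}
Here $\nu$ is an even measure of polynomial growth, $\widehat f$ decays rapidly on $i\fa$, and $F_\lambda(x)$ is bounded on $i\fa\times\fa$. The product of two spectra is the distribution
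\begin{equation}\label{defsigma}
\sigma_{a,b}[f]=\int_{i\fa}\widehat f(\lambda)F_\lambda(a)F_\lambda(b)\,\nu(d\lambda).
\end{equation}
By Eq.~\eqref{inv} and Fubini's theorem, any probability measure on $\overline C$ that satisfies Eq.~\eqref{prod} coincides with it.

The assumption of this section is
\begin{equation}\label{sep}
a+wb\in\overline C\quad\text{for all }w\in W.
\end{equation}
In the matrix case this is exactly Eq.~\eqref{sepA}. We call two spectra \emph{separated} if Eq.~\eqref{sep} holds after moving them into $\overline C$ and, if necessary, exchanging them. Our goal is the following statement.

\medskip\noindent\textbf{Theorem 1.} \emph{Let $k\geq0$ and assume Eq.~\eqref{sep}. Then $\sigma_{a,b}$ is a probability measure on $a+\conv(Wb)$, and}
\begin{equation}
F_\lambda(a)F_\lambda(b)=\int F_\lambda(c)\,\sigma_{a,b}(dc)\quad\text{for all }\lambda\in\fa_{\mathbb C}.
\end{equation}
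\emph{It is the law of the endpoint of the jump process defined in subsection~\ref{sec:gen}. If all $k_\alpha>0$ and $a+Wb\subset C$, its support is all of $a+\conv(Wb)$.}
\medskip

Subsection~\ref{sec:two} shows the mechanism for $2\times2$ matrices. We derive the transport equation in subsection~\ref{sec:trans} and prove the theorem in subsection~\ref{sec:gen}. Subsections~\ref{sec:comm} and~\ref{sec:other} contain consequences and variants. Throughout,
\begin{equation}
h(y)=\tfrac12\coth(y/2).
\end{equation}
This function is odd, and it is positive and decreasing for $y>0$.

\subsection{A simple case}\label{sec:two}

Take $N=2$, and let $A\geq B>0$ be the gaps of $a$ and $b$. We let the gap $r$ of the product evolve during a fictitious time $t\in[0,1]$. It starts at $A$ and moves with velocity $\pm B$, the initial sign being chosen by a fair coin. When the velocity is $\pm B$, it is reversed at the rate
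\begin{equation}\label{rate2}
\theta B\big[h((1-t)B)\mp h(r)\big].
\end{equation}
The quantity $(1-t)B$ is the part of the second factor that has not yet been used. Since $r\geq A-tB\geq(1-t)B$, both rates are nonnegative.

As a check, let $y=\pm(1-t)B$ carry the sign of the velocity, and consider
\begin{equation}
u=\cosh\frac r2\cosh\frac y2+\frac1{1+2\theta}\sinh\frac r2\sinh\frac y2.
\end{equation}
The motion changes $u$ at the rate $\pm B\theta(1+2\theta)^{-1}\sinh\frac{r-y}2$, and the mean effect of the reversals is exactly the opposite. Thus the final gap satisfies $\E\cosh\frac r2=\cosh\frac A2\cosh\frac B2$. This is Eq.~\eqref{prod} for the trace of $X^\dagger X$. We now find such a conserved quantity for every $\lambda$ and in every rank.

\subsection{A transport equation for two spectra}\label{sec:trans}

Fix $\lambda$, and set
\begin{equation}
G(x)=G_\lambda(x),\qquad \widetilde G(x)=G_{w_0\lambda}(w_0x).
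\end{equation}
Both functions equal one at the origin, and both have the $W$-average $F_\lambda$. Define
\begin{equation}
D_\xi f(x)=\sum_{\alpha>0}k_\alpha\alpha(\xi)h(\alpha(x))\big[f(x)-f(s_\alpha x)\big].
\end{equation}
The summand is unchanged under $\alpha\to-\alpha$. Hence $D_\xi$ does not depend on the choice of positive roots, and
\begin{equation}\label{equiv}
(D_{w\xi}f)(wx)=\big(D_\xi[f\circ w]\big)(x).
\end{equation}
Inserting $(1-e^{-y})^{-1}=\frac12+h(y)$ in Eq.~\eqref{cher} gives
\begin{equation}\label{eqG}
(\partial_\xi+D_\xi)G=\langle\lambda,\xi\rangle G+\frac12\sum_{\alpha>0}k_\alpha\alpha(\xi)\,G\circ s_\alpha.
\end{equation}
We apply this with $(w_0\lambda,w_0\xi,w_0x)$ in place of $(\lambda,\xi,x)$. Since $w_0$ maps the positive roots onto the negative ones, the last term changes sign,
\begin{equation}\label{eqGt}
(\partial_\xi+D_\xi)\widetilde G=\langle\lambda,\xi\rangle\widetilde G-\frac12\sum_{\alpha>0}k_\alpha\alpha(\xi)\,\widetilde G\circ s_\alpha.
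\end{equation}

The function that couples the two spectra is
\begin{equation}
u(x,y)=\frac1{|W|}\sum_{w\in W}G(wx)\widetilde G(wy).
\end{equation}
It is smooth, and its definition shows that
\begin{gather}
u(s_\alpha x,y)=u(x,s_\alpha y),\qquad u(x,0)=F_\lambda(x),\label{u1}\\
\frac1{|W|}\sum_{w\in W}u(x,wy)=F_\lambda(x)F_\lambda(y).\label{u2}
\end{gather}
We apply $\partial_\xi+D_\xi$ once in $x$ and once in $y$, and subtract. By Eq.~\eqref{equiv} we may use Eqs.~\eqref{eqG} and~\eqref{eqGt} with the direction $w\xi$ in the term labelled by $w$. The contributions containing $\lambda$ cancel, and there remains
\begin{multline}
\frac1{2|W|}\sum_{\alpha>0}k_\alpha\sum_{w\in W}\alpha(w\xi)\\
\times\big[G(s_\alpha wx)\widetilde G(wy)+G(wx)\widetilde G(s_\alpha wy)\big].
\end{multline}
Under $w\to s_\alpha w$ the bracket is invariant while $\alpha(w\xi)$ changes sign. So this expression vanishes. By the first identity in Eq.~\eqref{u1}, the operators $D^x_\xi$ and $D^y_\xi$ involve the same differences of $u$. We arrive at
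\begin{multline}\label{transport}
(\partial^x_\xi-\partial^y_\xi)u+\sum_{\alpha>0}k_\alpha\alpha(\xi)\big[h(\alpha(y))-h(\alpha(x))\big]\\
\times\big[u(x,s_\alpha y)-u(x,y)\big]=0,
\end{multline}
which is the transport equation. Its coefficients do not contain $\lambda$. Roots with $\alpha(\xi)=0$ can be omitted from the sum. By continuity, the equation then holds at every point where $\alpha(x)\alpha(y)\neq0$ for the remaining roots.

\subsection{The general case}\label{sec:gen}

We define a process $(x_t,v_t)$ for $0\leq t<1$. It starts from $x_0=a$ and $v_0=wb$, with $w$ uniform in $W$. The position moves according to $\dot x_t=v_t$. For each $\alpha>0$ with $\alpha(v)\neq0$, the velocity jumps from $v$ to $s_\alpha v$ at the rate
\begin{equation}\label{rates}
q_\alpha(t,x,v)=k_\alpha\alpha(v)\big[h((1-t)\alpha(v))-h(\alpha(x))\big].
\end{equation}
In the matrix case a jump exchanges the velocities of two logarithmic singular values.

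We have to check that these rates are nonnegative. Consider any path that starts at $a$ and has velocities in $Wb$. For every $v\in Wb$, the assumption~\eqref{sep} gives
\begin{equation}\label{inside}
x_t+(1-t)v\in a+\conv(Wb)\subset\overline C.
\end{equation}
Applying a positive root $\alpha$ to this relation, once for $v$ and once for $s_\alpha v$, we obtain
\begin{equation}\label{key}
\alpha(x_t)\geq(1-t)|\alpha(v)|.
\end{equation}
If $\alpha(v)\neq0$, it follows that
\begin{equation}
0<h(\alpha(x_t))\leq h((1-t)|\alpha(v)|).
\end{equation}
As $h$ is odd, we can write
\begin{equation}
q_\alpha=k_\alpha\big[|\alpha(v)|\,h((1-t)|\alpha(v)|)-\alpha(v)\,h(\alpha(x))\big].
\end{equation}
Together with $\coth z\leq1+1/z$ for $z>0$, this yields
\begin{equation}\label{bound}
0\leq q_\alpha\leq k_\alpha\Big(|\alpha(v)|+\frac2{1-t}\Big).
\end{equation}
The rates are thus nonnegative, and bounded on each interval $[0,t]$ with $t<1$. Hence the process exists, see the appendix. Its speed is $|b|$, so the endpoint $x_1=\lim_{t\to1}x_t$ exists, and it lies in $a+\conv(Wb)$.

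Now consider
\begin{equation}
Y_t=u\big(x_t,(1-t)v_t\big).
\end{equation}
Between jumps its derivative is $(\partial^x_\xi-\partial^y_\xi)u$ with $\xi=v_t$. A jump of type $\alpha$ adds $u(x,s_\alpha y)-u(x,y)$, where $y=(1-t)v$. The drift of $Y_t$ is therefore the left-hand side of Eq.~\eqref{transport} with $\xi=v_t$. That equation applies because of Eq.~\eqref{key}, so the drift vanishes. By Eq.~\eqref{dynkin} of the appendix, $\E Y_t$ is constant for $t<1$.

At $t=0$ this constant equals $F_\lambda(a)F_\lambda(b)$, by Eq.~\eqref{u2}. As $t\to1$ the variable $Y_t$ stays bounded and tends to $u(x_1,0)=F_\lambda(x_1)$. Dominated convergence gives
\begin{equation}\label{main}
F_\lambda(a)F_\lambda(b)=\E F_\lambda(x_1)\quad\text{for all }\lambda\in\fa_{\mathbb C}.
\end{equation}
Thus $\sigma_{a,b}$ is the law of $x_1$, which is the central result of this work.

It remains to identify the support. If $a+Wb\subset C$, the inequality~\eqref{key} is strict. If moreover all $k_\alpha>0$, every rate~\eqref{rates} is strictly positive. Write a given point of $\conv(Wb)$ as $\sum_jp_jv^{(j)}$, with $v^{(j)}\in Wb$ and probabilities $p_j$. Consider paths on $[0,1-\varepsilon]$ which spend a time close to $p_j$ with velocity $v^{(j)}$ and pass from one of these velocities to the next by finitely many reflections in quick succession. Such paths have positive probability, because the rates are positive and bounded there. The remaining time moves the endpoint by at most $\varepsilon|b|$. Hence every neighbourhood of $a+\sum_jp_jv^{(j)}$ has positive measure. This completes the proof of Theorem~1.

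In rank one any two spectra are separated, so we recover the positivity of the product formula for Jacobi functions~\cite{FK} for all $k\geq0$. In higher rank the condition~\eqref{sep} is exactly what the construction needs. If it fails for some $a\in C$ and all $k_\alpha>0$, then $\alpha(v)>\alpha(a)$ for a simple root $\alpha$ and some $v\in Wb$. The corresponding rate is negative already at $t=0$.

\subsection{Weak commutation and arbitrary pairs of spectra}\label{sec:comm}

Let $b^{(1)},\dots,b^{(M)}$ be spectra with
\begin{equation}
a+Wb^{(1)}+\dots+Wb^{(M)}\subset\overline C.
\end{equation}
For matrices this means $\gap(a)\geq\sum_m\spr(b^{(m)})$. We run the jump process $M$ times, each time from the previous endpoint and with the next factor. By convexity Eq.~\eqref{sep} holds at every step. The last endpoint $a^{(M)}$ satisfies
\begin{equation}
\E F_\lambda(a^{(M)})=F_\lambda(a)\prod_{m=1}^MF_\lambda(b^{(m)}).
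\end{equation}
By Eq.~\eqref{inv} its law does not depend on the order of the factors. For singular values this realizes the weak commutation relation of Ref.~\cite{IK} by random variables at every $\beta>0$.

Theorem~1 also gives information when $a$ and $b$ are arbitrary. Let $f$ and $g$ be test functions. Inserting Eq.~\eqref{defsigma} and integrating over $a$ first, we find
\begin{align}
\int g(a)\,\sigma_{a,b}[f]\,\delta(a)\,da&=\int\widehat f(\lambda)\widehat g(-\lambda)F_\lambda(b)\,\nu(d\lambda)\nn\\
&=\int f(c)\,\sigma_{c,-b}[g]\,\delta(c)\,dc.\label{dual}
\end{align}
The second line uses that $\nu$ is even and that $F_{-\lambda}(-b)=F_\lambda(b)$.

Suppose that $f\geq0$, and that $c$ and $-b$ are separated for all $c$ in the support of $f$. By Theorem~1 the right-hand side is nonnegative for every $g\geq0$. The function $a\mapsto\sigma_{a,b}[f]$ is continuous and $W$-invariant, so it is nonnegative everywhere. Since $\sigma_{a,b}=\sigma_{b,a}$, we have proved the following.

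\medskip\noindent\textbf{Corollary 2.} \emph{For all $a,b\in\fa$ and all $k\geq0$, the distribution $\sigma_{a,b}$ is a nonnegative measure on the interior of the set of $c$ that are separated from $-a$. The same holds with $b$ in place of $a$.}
\medskip

In the matrix case, $\sigma_{a,b}$ is therefore nonnegative on the region $\gap(c)>\min\{\spr(a),\spr(b)\}$, whatever the gaps of the two factors are.

\subsection{Sums of Hermitian and products of unitary matrices}\label{sec:other}

The same proof covers the two other geometries. For the $\beta$-analogue of a sum of Hermitian matrices~\cite{GM}, the role of $F_\lambda$ is played by the $W$-average $J_\lambda$ of the Dunkl kernel~\cite{deJeu}. This kernel is analytic, equals one at the origin, and satisfies Eq.~\eqref{eqG} with $h(y)=1/y$ and without the last term. Taking it for both $G$ and $\widetilde G$ gives Eq.~\eqref{transport} with this $h$, and subsection~\ref{sec:gen} applies unchanged. Thus Eq.~\eqref{sep} implies
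\begin{equation}
J_\lambda(a)J_\lambda(b)=\E J_\lambda(x_1)
\end{equation}
for every finite reflection group, crystallographic or not, and every $k\geq0$.

For unitary matrices we need imaginary arguments. The function $G_\lambda$ extends holomorphically to the convex domain $\Omega$ on which $|\mathrm{Im}\,\alpha(z)|<2\pi$ for all roots. Indeed, by Eq.~\eqref{cher} the vector $(G_\lambda(twz))_{w\in W}$ solves a linear differential equation in $t\in(0,1]$ whose coefficients are holomorphic in $z\in\Omega$. It can be continued from small $t$, where the Taylor series converges, to $t=1$. Consequently $u(ix,iy)$ satisfies Eq.~\eqref{transport} with $h(y)=\frac12\cot(y/2)$.

Assume now that
\begin{equation}\label{alcove}
0<\alpha(a+wb)<2\pi\quad\text{for all }\alpha>0,\ w\in W.
\end{equation}
The argument leading to Eq.~\eqref{key} gives
\begin{equation}
(1-t)|\alpha(v)|<\alpha(x_t)<2\pi-(1-t)|\alpha(v)|.
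\end{equation}
Hence $|h(\alpha(x_t))|\leq h((1-t)|\alpha(v)|)$, and Eq.~\eqref{bound} holds again. All arguments of $u$ stay in a compact subset of $\Omega\times\Omega$. We conclude that
\begin{equation}
F_\lambda(ia)F_\lambda(ib)=\E F_\lambda(ix_1).
\end{equation}
In type $A$ this includes a positive product formula for all Jack polynomials on the unit circle. It holds for every $\beta>0$, provided that all circular spacings of the eigenphases $a$ exceed $\spr(b)$.

\section{Lyapunov exponents of long products}\label{sec:lyap}

We return to the matrix case~\eqref{typeA}, with $N\geq2$ and arbitrary $\beta>0$. Let $b^{(1)},b^{(2)},\dots$ be independent copies of a random spectrum $b$ with
\begin{equation}\label{moment}
\E|b|<\infty,\qquad\PP(\spr(b)>0)>0.
\end{equation}
Starting from $a^{(0)}=a$, we draw $a^{(M)}$ from $\sigma_{a^{(M-1)},b^{(M)}}$ as long as $\gap(a^{(M-1)})\geq\spr(b^{(M)})$. At the first step $\tau$ for which this fails, the chain is stopped. By Theorem~1 this is a well-defined Markov chain. For $\beta=1,2,4$ it follows the singular values of the matrix product up to time $\tau$. We show that the stopping is unlikely when the initial gaps are large, and that the chain then has a simple description.

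\subsection{The limit of infinite gaps}

When all gaps of $x$ tend to infinity, the rates~\eqref{rates} become
\begin{equation}\label{freerates}
q^\infty_\alpha(t,v)=\frac{\theta\,\alpha(v)}{e^{(1-t)\alpha(v)}-1}>0.
\end{equation}
They no longer depend on the position, and they obey Eq.~\eqref{bound}. For a fixed $b$, let $H=\int_0^1v_t\,dt$ be the displacement of the process with these rates.

Put $\lambda=\mu+\rho$. Equation~\eqref{eqGt} can be rearranged as
\begin{multline}
\partial_\xi\widetilde G(y)=\langle\mu,\xi\rangle\widetilde G(y)+\theta\sum_{\alpha>0}\alpha(\xi)\big[h(\alpha(y))-\tfrac12\big]\\
\times\big[\widetilde G(s_\alpha y)-\widetilde G(y)\big].
\end{multline}
So $e^{\langle\mu,x\rangle}\widetilde G(y)$ solves Eq.~\eqref{transport} with $h(\alpha(x))$ replaced by $\frac12$. The argument of subsection~\ref{sec:gen}, started from $x_0=0$, now gives
\begin{equation}\label{laplace}
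\E e^{\langle\mu,H\rangle}=F_{\mu+\rho}(b).
\end{equation}
The existence of such a Laplace representation is known, see Refs.~\cite{MS,Kostant}. For $\beta=1,2,4$, comparison with Eq.~\eqref{HC} shows that $H$ is distributed as twice the logarithm of the positive diagonal in the QR-decomposition of the factor.

The transposition $(i,i+1)$ maps $\rho$ to $\rho-\theta(e_i-e_{i+1})$, and $F_\rho=1$ by Eq.~\eqref{laplace}. The symmetry of $F_\lambda$ in $\lambda$ therefore yields
\begin{equation}\label{lundberg}
\E e^{-\theta(H_i-H_{i+1})}=1,\qquad1\leq i<N.
\end{equation}
From now on $b$ is random. Equation~\eqref{lundberg} persists, and $H$ is integrable since $|H|\leq|b|$.

The variable $H_i-H_{i+1}$ does not vanish almost surely. Indeed, with positive probability the initial velocity has $v_i-v_{i+1}=\spr(b)>0$ and no jump occurs before $t=2/3$. In that case $H_i-H_{i+1}\geq\spr(b)/3$. Because $e^{-z}>1-z$ for $z\neq0$, Eq.~\eqref{lundberg} shows that the vector $\gamma=\E H$ satisfies
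\begin{equation}\label{simple}
\gamma_1>\gamma_2>\dots>\gamma_N.
\end{equation}

\subsection{Coupling with a random walk}

Let $H^{(m)}$ be the displacement generated by $b^{(m)}$ with the rates~\eqref{freerates}, and let $S_M=H^{(1)}+\dots+H^{(M)}$. In each step we drive the true process and the limiting one by the same initial velocity and the same Poisson points, as described in the appendix. We are interested in the event
\begin{equation}
\mathcal E=\big\{\tau=\infty,\ a^{(M)}=a+S_M\text{ for all }M\big\}.
\end{equation}

Write $L=\gap(a)>0$, $d_M=\spr(b^{(M)})$ and $\eta=\gap(\gamma)/2>0$. Let $T$ be the first $M\geq1$ for which one of the two inequalities
\begin{equation}\label{good}
\gap(S_{M-1})-d_M\geq\eta M-\frac L2,\qquad d_M\leq L+M
\end{equation}
is violated. By Eq.~\eqref{moment} and the strong law of large numbers, $S_M/M\to\gamma$ and $d_M/M\to0$ almost surely. Hence $\PP(T<\infty)\to0$ as $L\to\infty$. Whether $M<T$ is decided by the first $M-1$ steps and by $b^{(M)}$.

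Suppose that $M<T$ and that the two processes have agreed so far. Then
\begin{equation}
\gap(a^{(M-1)})\geq L+\gap(S_{M-1})\geq d_M+\frac L2+\eta M.
\end{equation}
So the chain is not stopped at step $M$. Throughout this step $\alpha(x_t)\geq L/2+\eta M$ for all $\alpha>0$, and therefore
\begin{equation}
|q_\alpha-q_\alpha^\infty|=\frac{\theta|\alpha(v)|}{e^{\alpha(x)}-1}\leq\frac{\theta(L+M)}{e^{L/2+\eta M}-1}.
\end{equation}
By Eq.~\eqref{couple} of the appendix, the probability that the processes part in this step is at most $\binom N2$ times the right-hand side. Summing over the steps gives
\begin{equation}\label{fail}
1-\PP(\mathcal E)\leq\PP(T<\infty)+\binom N2\sum_{M\geq1}\frac{\theta(L+M)}{e^{L/2+\eta M}-1}.
\end{equation}
Both terms vanish as $L\to\infty$, and we obtain the result of this section.

\medskip\noindent\textbf{Theorem 3.} \emph{Let $\beta>0$ and assume Eq.~\eqref{moment}. Then $\PP(\mathcal E)\to1$ as $\gap(a)\to\infty$. On $\mathcal E$ one has $a^{(M)}/M\to\gamma$ almost surely, and the Lyapunov exponents $\gamma_i/2$ are distinct. If $\E|b|^2<\infty$ and $\PP(\mathcal E)>0$, then, conditionally on $\mathcal E$, the vector $(a^{(M)}-M\gamma)/\sqrt M$ converges in law to a centred Gaussian vector with the covariance of $H$.}
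\medskip

The last assertion holds because the central limit theorem for $S_M$ survives conditioning on a fixed event of positive probability~\cite{Renyi}.

The stopped chain also approximates the unstopped product, which is defined by its transform, uniformly in $M$. Let $\lambda\in\rho+i\mathbb R^N$, so that $|F_\lambda|\leq1$ by Eq.~\eqref{laplace}, and put $\Phi=\E F_\lambda(b)$. Applying Eq.~\eqref{main} at each step before $\tau$ gives
\begin{multline}
F_\lambda(a)\Phi^M-\E\big[F_\lambda(a^{(M)});\tau>M\big]\\
=\sum_{m=1}^M\Phi^{M-m}\,\E\big[F_\lambda(a^{(m-1)})F_\lambda(b^{(m)});\tau=m\big].
\end{multline}
The modulus of the right-hand side is at most $\PP(\tau<\infty)$, which is bounded by Eq.~\eqref{fail}.

\section{Conclusions}\label{sec:concl}

We have shown that the product of two separated spectra is a probability measure at every Dyson index, and more generally for every root system with nonnegative multiplicities. For a fixed factor $b$, this proves the conjectures of Refs.~\cite{GM,RV} on the Heckman--Opdam product for all $a$ outside a layer of bounded width along the walls of the Weyl chamber. The measure comes from a jump process in which $\beta$ enters only as an overall factor in the rates. The same process describes real, complex and quaternion products, and simple changes of one function adapt it to sums and to unitary matrices.

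Separated spectra are the ones met in long products. Started from large gaps, the product is an ordinary Markov chain for all time with probability close to one. It then agrees with a random walk, which gives a simple Lyapunov spectrum and Gaussian fluctuations for every $\beta>0$.

The conjecture remains open when none of the three spectra $a$, $b$ and $c$ is small compared with the gaps of another. This includes the macroscopic limit $N\to\infty$ with a fixed number of factors. The transport equation~\eqref{transport} is still valid there, but some of its rates are negative, and a proof would have to exploit cancellations between them.

\appendix

\section{Construction and comparison of the jump processes}

For each $\alpha>0$ let $\Pi_\alpha$ be an independent Poisson point process of unit intensity on $[0,1)\times(0,\infty)$, independent of $v_0$. At a point $(t,z)$ of $\Pi_\alpha$ we replace the velocity $v_{t-}$ by $s_\alpha v_{t-}$ if and only if $z\leq q_\alpha(t,x_t,v_{t-})$. The rate is understood to be zero when $\alpha(v_{t-})=0$.

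The bound~\eqref{bound} holds along every path with velocities in $Wb$. On an interval $[0,t]$ with $t<1$, only the finitely many points below a deterministic height can therefore cause a jump. Going through these points in the order of time defines the process on $[0,t]$, and hence on $[0,1)$.

Let $f(t,x,v)$ be continuously differentiable in $t$ and $x$. Its increment along a path is the integral of its derivative between the jumps plus the sum of its jumps. The rates are predictable, so the compensation formula for Poisson processes gives
\begin{equation}\label{dynkin}
\E f(t,x_t,v_t)-\E f(0,x_0,v_0)=\E\int_0^t\mathcal Lf\,ds,
\end{equation}
where
\begin{multline}
\mathcal Lf=\partial_tf+\langle v,\nabla_xf\rangle\\
+\sum_{\alpha>0}q_\alpha\big[f(t,x,s_\alpha v)-f(t,x,v)\big].
\end{multline}
In subsection~\ref{sec:gen} this is used with $f(t,x,v)=u(x,(1-t)v)$.

Finally, construct two processes with rates $q_\alpha$ and $q^\infty_\alpha$ from the same $v_0$ and the same $\Pi_\alpha$. Their velocities agree until the first time $\zeta$ at which the height of a Poisson point lies between the two rates. The probability that this happens before time one is the expected number of such points up to time $\zeta$. By the compensation formula,
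\begin{equation}\label{couple}
\PP(\zeta<1)=\E\int_0^{\min(\zeta,1)}\sum_{\alpha>0}|q_\alpha-q^\infty_\alpha|\,dt.
\end{equation}

\begin{thebibliography}{99}
\bibitem{AI} G.~Akemann and J.~R.~Ipsen, Acta Phys. Pol. B \textbf{46}, 1747 (2015).
\bibitem{IK} J.~R.~Ipsen and M.~Kieburg, Phys. Rev. E \textbf{89}, 032106 (2014).
\bibitem{GM} V.~Gorin and A.~W.~Marcus, \emph{Crystallization of random matrix orbits}, arXiv:1706.07393, Conjecture~2.1.
\bibitem{RV} M.~R\"osler and M.~Voit, \emph{Positivity of Dunkl's intertwining operator via the trigonometric setting}, arXiv:math/0405368, Eq.~(3.3).
\bibitem{Stanley} R.~P.~Stanley, Adv. Math. \textbf{77}, 76 (1989).
\bibitem{FK} M.~Flensted-Jensen and T.~H.~Koornwinder, Ark. Mat. \textbf{11}, 245 (1973).
\bibitem{Roesler10} M.~R\"osler, J. Funct. Anal. \textbf{258}, 2779 (2010).
\bibitem{Voit} M.~Voit, J. Lie Theory \textbf{25}, 9 (2015).
\bibitem{Ahn} A.~Ahn, \emph{Fluctuations of $\beta$-Jacobi product processes}, arXiv:1910.00743.
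\bibitem{AS} A.~Ahn and E.~Strahov, \emph{Product matrix processes with symplectic and orthogonal invariance via symmetric functions}, arXiv:2007.11979.
\bibitem{Roesler03} M.~R\"osler, Trans. Amer. Math. Soc. \textbf{355}, 2413 (2003).
\bibitem{BBO} P.~Biane, P.~Bougerol, and N.~O'Connell, \emph{Continuous crystals and Duistermaat--Heckman measure for Coxeter groups}, arXiv:0804.2356.
\bibitem{Trimeche} K.~Trim\`eche, Adv. Pure Appl. Math. (2017), doi:10.1515/apam-2016-0122.
\bibitem{MS} C.~McSwiggen and S.~Sahi, \emph{The Opdam--Cherednik kernel is the Laplace transform of a positive measure}, arXiv:2606.15185.
\bibitem{Kostant} \emph{Kostant convexity and Harish-Chandra integral formula for the Cherednik--Opdam kernel}, arXiv:2612.22427.
\bibitem{deJeu} M.~F.~E.~de Jeu, Invent. Math. \textbf{113}, 147 (1993).
\bibitem{Opdam} E.~M.~Opdam, Acta Math. \textbf{175}, 75 (1995).
\bibitem{Schapira} B.~Schapira, \emph{Contributions to the hypergeometric function theory of Heckman and Opdam: sharp estimates, Schwartz space, heat kernel}, arXiv:math/0605045.
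\bibitem{JJLW} Z.~Jiang, N.~Jing, N.~Liu, and X.~Wang, \emph{Absolute continuity of Dunkl intertwining measures via reflection chains}, arXiv:2611.38408.
\bibitem{KM} M.~Kapovich and J.~J.~Millson, \emph{A path model for geodesics in Euclidean buildings and its applications to representation theory}, arXiv:math/0411182.
\bibitem{Kac} M.~Kac, Rocky Mountain J. Math. \textbf{4}, 497 (1974).
\bibitem{GO} R.~Garra and E.~Orsingher, \emph{Random flights related to the Euler--Poisson--Darboux equation}, arXiv:1411.0648.
\bibitem{Newman} C.~M.~Newman, Commun. Math. Phys. \textbf{103}, 121 (1986).
\bibitem{Renyi} A.~R\'enyi, Acta Math. Acad. Sci. Hungar. \textbf{9}, 215 (1958).
\end{thebibliography}

\end{document}
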